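\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\vskip 1.5cm
\begin{center}
{\Large\bf Comment on the Lower Bounds for the New\\[4pt]
Gauge Bosons of the Minimal 3-3-1 Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

The model of Refs.~\cite{pp,pf}, with gauge group
$$SU(3)_c\otimes SU(3)_L\otimes U(1)_X,$$
contains the bileptons $Y^-,Y^{--}$ and a neutral boson $Z'$. Their masses
are set by the vacuum expectation value $w/\sqrt2$ that breaks $SU(3)_L$.
In Ref.~\cite{vp} the limits $M_{Z'}>40$ TeV and $M_Y>4$ TeV were drawn from
$K^0-\bar K^0$ mixing. Those limits turned out to depend on the unknown quark
rotations, and they are evaded when the family that transforms differently is
the third~\cite{ng}. The best direct limits known to me are~\cite{cal}
\be
M_Y>1.3\ \mbox{TeV}\quad(w>4.1\ \mbox{TeV}),\qquad
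M_{Z'}\ \mbox{above about 4 TeV}.
\label{old}
\ee
The first comes from bilepton pair production, at 90\% C.L., and the second
from $Z'\to\ell^+\ell^-$. A 2026 study takes bileptons above about 1 TeV to
be allowed, and finds a discovery reach of 2 TeV in direct production at the
High-Luminosity LHC~\cite{cfh}.

In this Comment I obtain stronger limits from the scattering of valence
quarks. The $Z'$ amplitude is essentially $1/w^2$ times known charges, and its
right-handed part contains no mixing angle. With the third family singled out,
as in Refs.~\cite{cal,cfh}, and standard model running up to $M_Y$, the recent
CMS dijet angular distributions~\cite{cms} give
\be
w>6.3\ \mbox{TeV},\qquad M_Y>2.0\ \mbox{TeV},\qquad M_{Z'}>18\ \mbox{TeV}.
\label{new1}
\ee
With the same running and {\em arbitrary} quark mixing they give
\be
w>5.8\ \mbox{TeV},\qquad M_Y>1.8\ \mbox{TeV},\qquad M_{Z'}>15\ \mbox{TeV}.
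\label{new2}
\ee
Limits for a general spectrum of exotic quarks and scalars are given below,
and they also exceed (\ref{old}). All of them are analytic, leading order
reinterpretations of a published 95\% C.L. limit, under assumptions (i)--(iii)
below. Using jets to bound contact interactions and heavy vector bosons is an
established idea~\cite{elp,dps}, and this $Z'$ is known to prefer quarks to
leptons~\cite{dumm}. What is added here is the application to $w$, with
inequalities that control the quark mixing and the finite $Z'$ mass.

The hypercharge is $Y=X-\sqrt3\,T_8$. Neglecting the electroweak vacuum
expectation values against $w$,
\be
M_Y=\frac{gw}{2},\qquad M_{Z'}=hw,\qquad h^2=g_X^2+\frac{g^2}{3},
\label{masses}
\ee
and $Z'=(gW_8/\sqrt3+g_XB)/h$. Its coupling is therefore $hz$, with
$z=\sqrt3\,T_8+\kappa Y$ and $\kappa=g_X^2/h^2<1$. One left-handed quark family
is a triplet and two are antitriplets, so in the mass basis
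\be
z(u_R)=\frac{2\kappa}{3},\qquad z(d_R)=-\frac{\kappa}{3},\qquad
z(q_L)_{ij}=-\Big(\frac12-\frac{\kappa}{6}\Big)\delta_{ij}+n_in_j^*.
\label{charges}
\ee
The unit vector $n$ gives the direction of the triplet family among the up or
down quarks. The kaon amplitude is proportional to $(n_dn_s^*)^2$ and can
vanish, whereas the right-handed charges do not involve $n$. By ``third
family'' I mean that $|n_u|^2$ and $|n_d|^2$ are negligible. In that case
$|z(u_L)|=|z(d_L)|\geq\kappa/3$.

CMS measures the normalized distribution of $\chi=(1+c)/(1-c)$, where
$c=|\cos\theta^*|$, for $1<\chi<16$. The dijet mass $\sqrt{\hat s}$ runs from
2.4 TeV to 8.3 TeV, the largest value observed. The interaction
\be
{\cal L}=-\frac C2\,(\bar q_L\gamma^\mu q_L)(\bar q_L\gamma_\mu q_L),
\qquad C=\frac{4\pi}{\Lambda^2},
\label{ci}
\ee
is excluded up to $\Lambda=37$ TeV, and its right-handed version has the same
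cross section~\cite{cms}. The sign in (\ref{ci}) is that of constructive
interference with QCD, and it is the sign produced by $Z'$ exchange.

Let $S(\chi)$ be the addition to the hadronic $d\sigma/d\chi$ at fixed
$\hat s$ due to the $Z'$, and $S_0(\chi)$ the addition due to (\ref{ci}) with
$\Lambda=37$ TeV. The QCD distribution is nearly flat, so the measurement tests
the central excess
\be
K[S]=S(1)-S(\chi).
\ee
I make the following assumptions.

(i) The model is excluded if $K[S]\geq K[S_0]$ at every measured $\chi$ and
$\hat s$. This takes the place of a refit of the data. The two signals have
similar shapes, as Eqs.~(\ref{shapes}) and (\ref{f1}) will show.

(ii) Both signals are computed at tree level from $uu$, $dd$ and $ud$
collisions, with their interference with QCD. Sea quarks, electroweak and scalar
exchange, and the production of new particles are left out. The QCD corrections
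to the two signals are taken to be equal.

(iii) The parton luminosities obey $\rho_1\equiv L_{dd}/L_{uu}\leq r^2$ and
$\rho_2\equiv L_{ud}/L_{uu}\leq2r$, where $L_{ud}$ includes both orderings. I
take $r=0.60$, 0.45 and 0.35 for $\sqrt{\hat s}$ above 2.4, 4.2 and 6.0 TeV,
that is, for typical $x$ above 0.18, 0.32 and 0.46. These values are rounded
upwards from the $d/u$ ratio of global fits, which falls from about one half to
about 0.3 over this range~\cite{pdf}.

Consider now the cross sections. Since $-\hat t=\hat s(1-c)/2$ and
$-\hat u=\hat s(1+c)/2$, the propagators can be written as
$h^2/(M_{Z'}^2-\hat t)=Fp$ and $h^2/(M_{Z'}^2-\hat u)=Fq$, with
\be
F=\frac1{w^2+\hat s/(2h^2)},\quad p=\frac1{1-\epsilon c},\quad
q=\frac1{1+\epsilon c},\quad \epsilon=\frac{\hat s}{2M_{Z'}^2+\hat s}.
\ee
For two identical quarks of equal chirality the amplitude is
\be
{\cal M}=2\hat s\left[4\pi\alpha_s\tau\Big(\frac1{\hat t}\pm\frac1{\hat u}\Big)
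-z^2F\,(p\pm q)\right].
\ee
The upper sign and $\tau=1/3$ apply to the color sextet, and the lower sign and
$\tau=-2/3$ to the antitriplet. The color weights are $6/9$ and $3/9$, the spin
weight is $1/4$, and $d\sigma/d\chi=|{\cal M}|^2/[16\pi\hat s(1+\chi)^2]$.
Subtracting the pure QCD term leaves
\be
\Delta\frac{d\sigma}{d\chi}=\frac{2\alpha_s}{9}\,z^2Ff_1
+\frac{\hat s}{16\pi}\,z^4F^2\Big(2f_2+\frac23f_3\Big).
\label{same}
\ee
Quarks of different flavor or opposite chirality, with charges $z$ and $z'$,
have no interference with QCD. They contribute
$\hat s\,|zz'|^2F^2/(16\pi)$, multiplied by $2f_2$ for equal chirality and by
$f_4$ for opposite chirality. The angular functions are
\be
\begin{aligned}
f_1&=\frac{p+\chi q}{\chi(1+\chi)},&\qquad
f_2&=\frac{p^2+q^2}{2(1+\chi)^2},\\
f_3&=\frac{pq}{(1+\chi)^2},&\qquad
f_4&=\frac{\chi^2p^2+q^2}{(1+\chi)^4}.
\end{aligned}
\label{shapes}
\ee
Flavor changing channels do not interfere with QCD either, and add only
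non-negative multiples of $f_2$, $f_3$ and $f_4$. The signal $S_0$ follows on
keeping one chirality and setting $z=z'=1$, $F=C$ and $\epsilon=0$.

If $\epsilon\leq1/2$, that is $\hat s\leq2M_{Z'}^2$, then for every $\chi\geq1$
\be
K[f_1]\geq\frac{2c}{1+c},\qquad
K[f_3]\geq K[f_2]\geq\frac{29}{32}\,\frac{c(2-c)}4,\qquad K[f_4]\geq0.
\label{lemma}
\ee
For comparison, at $\epsilon=0$ one has $K[f_1]=2c/(1+c)$ and
$K[f_2]=K[f_3]=c(2-c)/4$. To prove the first inequality, note that $f_1(1)=1$,
that $1-1/\chi=2c/(1+c)$, and that
\be
\frac1{1+\epsilon}\leq\chi f_1=\frac{1-\epsilon c^2}{1-\epsilon^2c^2}\leq1.
\label{f1}
\ee
Next, $f_3\leq f_2$, and both equal $1/4$ at $\chi=1$. Put
$\delta=\epsilon c\leq c/2$, so that $(1-\delta^2)^2\geq1-c/2$. Then
\be
4f_2-(1-c)^2=\frac{(1-c)^2\delta^2(3-\delta^2)}{(1-\delta^2)^2}
\leq\frac{3c^2(1-c)^2}{2(2-c)}\leq\frac3{32}\,c(2-c).
\ee
The last step uses $(2-c)^2\geq4(1-c)$ and $c(1-c)\leq1/4$, and this gives the
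second statement. Finally, $p^2\leq1/(1-c)$ and $q\leq1$ imply
\be
16f_4=(1-c^2)^2p^2+(1-c)^4q^2\leq(1+c)+(1-c)=16f_4(1),
\ee
which completes the proof of (\ref{lemma}).

Every channel thus contributes to $K[S]$ with the same sign, whatever $n$ is.
Dropping all those with a left-handed quark gives a lower bound that is
independent of the mixing. With $y=\kappa^2F/C$ it reads
\be
K[S]-K[S_0]\geq L_{uu}\,\frac{2\alpha_sC}{9}\,\frac{2c}{1+c}\,
(D_1+\lambda D_2),
\label{master}
\ee
where
\begin{align}
D_1&=\frac{4+\rho_1}{9}\,y-(1+\rho_1),\nonumber\\
D_2&=\frac{29}{32}\,\frac{y^2}{81}\left[\frac83(16+\rho_1)+8\rho_2\right]
-\frac83(1+\rho_1)-2\rho_2,\label{D}\\
\lambda&=\frac{9\hat s\,(2-c)(1+c)}{64\,\alpha_s\Lambda^2}
\leq\frac{81\,\hat s}{256\,\alpha_s\Lambda^2}.\nonumber
\end{align}
For the third family the purely left-handed channels can be kept. The factors
$4+\rho_1$, $16+\rho_1$ and $8\rho_2$ then become $5+2\rho_1$, $17+2\rho_1$ and
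$10\rho_2$.

In both cases $D_1$ and $D_2$ increase with $y$, and for $y\leq3$ they do not
increase with $\rho_1$ or $\rho_2$. It is therefore enough to find, in each mass
range, a value $y_0\leq3$ at which $D_1\geq0$ and $D_1+\lambda_{\max}D_2\geq0$
for $\rho_1=r^2$ and $\rho_2=2r$. Using $\alpha_s\geq0.07$, the following values
suffice ($D_1$ and $D_2$ are rounded down):
\begin{center}
\begin{tabular}{ccc|ccc|ccc}
 & & &\multicolumn{3}{c|}{any mixing}&\multicolumn{3}{c}{third family}\\
$\sqrt{\hat s}$ (TeV)&$r$&$\lambda_{\max}$&$y_0$&$D_1$&$D_2$&$y_0$&$D_1$&$D_2$\\
\hline
2.4--4.2&0.60&0.059&2.93&0.059&$-0.915$&2.36&0.139&$-2.335$\\
4.2--6.0&0.45&0.119&2.76&0.086&$-0.711$&2.36&0.214&$-1.554$\\
6.0--8.3&0.35&0.228&2.69&0.109&$-0.460$&2.36&0.252&$-1.092$
\end{tabular}
\end{center}

The condition $y\geq y_0$ is $w^2+\hat s/(2h^2)\leq\kappa^2W^2$, with
$W^2=\Lambda^2/(4\pi y_0)$. Define $a=8\pi^2/g_X^2$. Since
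$1/h^2\leq a/(8\pi^2)$ and $\kappa^2\geq1-2g^2/(3h^2)$, the condition holds if
\be
w^2+\frac a{8\pi^2}\Big(\frac{\hat s}2+\frac23g^2W^2\Big)\leq W^2.
\ee
Insert $g^2\leq0.42$ and the upper end of each mass range. Provided
$M_{Z'}\geq5.9$ TeV, so that $\epsilon\leq1/2$, the model is excluded for any
mixing when the three inequalities
\be
w^2+0.25\,a\leq37.1,\qquad w^2+0.37\,a\leq39.4,\qquad w^2+0.58\,a\leq40.4
\label{ex1}
\ee
all hold, with $w$ in TeV. For the third family it is excluded when
\be
w^2+0.60\,a\leq46.1.
\label{ex2}
\ee

It remains to bound $a$. The relation
$g_X^2/g^2=\sin^2\theta_W/(1-4\sin^2\theta_W)$ of Ref.~\cite{vp} is equivalent
to $a=2\pi(\alpha_Y^{-1}-3\alpha_2^{-1})$. It must be imposed on the running
couplings~\cite{ng,dmp}, and I impose it at the mass $\mu$ of the heaviest new
charged particle. With $\alpha_Y^{-1}(M_Z)=98.341$ and
$\alpha_2^{-1}(M_Z)=29.589$~\cite{mpr}, one-loop running gives
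\be
a=60.2-\frac{49}3\ln\frac\mu{M_Z}-\sum_ib_i\ln\frac\mu{m_i}.
\label{run}
\ee
For a new multiplet of mass $m_i$, the coefficient $b_i$ is
$\mbox{Tr}(Y^2-3T_3^2)$ times $1/3$ for complex scalars, $4/3$ for Dirac
fermions, or $-7$ for massive charged vectors. The bileptons give $-21$ and the
three exotic quarks $76/3$. In the scalar sector, made of three triplets and a
sextet, the charged $SU(2)$ singlets give $3$, and the two extra doublets and
the $SU(2)$ triplet give $-5/3$. Together with $49/3$ these add up to 22, the
known $U(1)_X$ coefficient~\cite{dmp}.

I consider two spectra. In case A the new charged particles share the threshold
$\mu=M_Y$, and
\be
a=60.2-\frac{49}3\ln\frac{M_Y}{M_Z}.
\label{A}
\ee
In case B the exotic quarks and scalars have any masses between $M_Z$ and
$4M_Y$. The upper end already requires Yukawa couplings $2\sqrt2\,g\simeq1.8$.
Drop the terms with $b_i>0$ in (\ref{run}), put the scalars with $b_i<0$ at
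$M_Z$, and use $\mu\leq4M_Y$. This gives
\be
a\leq60.2-\frac{44}3\ln\frac{M_Y}{M_Z}+\frac{19}3\ln\frac\mu{M_Y}
\leq69.0-\frac{44}3\ln\frac{M_Y}{M_Z}.
\label{B}
\ee

For $1.2\leq M_Y\leq2.0$ TeV the same running gives $0.635\leq g(M_Y)\leq0.645$,
which I use in $M_Y=gw/2$, and $0.38\leq g^2(\mu)\leq0.42$. Equations
(\ref{masses}) and (\ref{B}) then give $M_{Z'}>6$ TeV, so (\ref{lemma})
applies. After (\ref{A}) or (\ref{B}) is inserted, with $M_Y\geq0.3175\,w$, the
left sides of (\ref{ex1}) and (\ref{ex2}) increase with $w$ for $w>2.2$ TeV. If
the inequalities hold at one value of $w$, they therefore hold from there down
to $M_Y=1.2$ TeV. Lighter bileptons are covered by (\ref{old}). Substitution
shows that they hold at the following values, which are thus lower bounds on
$w$, $M_Y$ and $M_{Z'}$ in TeV:
\begin{center}
\begin{tabular}{lc|c|ccc}
quark mixing&spectrum&$a$ at most&$w$&$M_Y$&$M_{Z'}$\\
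\hline
third family&A&9.8&6.3&2.0&18\\
any&A&11.2&5.8&1.8&15\\
third family&B&25.8&5.5&1.7&9.8\\
any&B&27.4&4.9&1.55&8.4
\end{tabular}
\end{center}
The first two rows are (\ref{new1}) and (\ref{new2}). With the same running, the
bilepton limit in (\ref{old}) would correspond to a $Z'$ mass of about 9 TeV in
case A and 7 TeV in case B.

These bounds bear on the consistency of the model. Ref.~\cite{mpr} requires $w$
to lie below the scale at which $\sin^2\theta_W=1/4$. It finds the window
$3.85<w<3.91$ TeV, which a light sextet can extend to about 5.5 TeV. For the
third family that whole range is now excluded.

One may ask for less, namely that $g_X$ be finite at some scale $\mu'$ above all
the new masses, including $M_{Z'}$. Above $\mu$ one has
$8\pi^2/g_X^2(\mu')=22\ln(\Lambda_L/\mu')$, where $\Lambda_L=\mu\,e^{a/22}$ is
the Landau pole. The maximum of $\mu'^2/g_X^2(\mu')$ is
$22\Lambda_L^2/(16\pi^2e)$. Hence $\mu'\geq M_{Z'}>g_X(\mu')\,w$ requires
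\be
\Lambda_L>4\pi\sqrt{e/22}\;w>13.69\,M_Y.
\ee
By (\ref{B}) and $\mu\leq4M_Y$, this is possible only for $M_Y<1.6$ TeV, which
contradicts the first three rows of the table. At one loop, then, the model with
the third family singled out reaches its Landau pole before its $Z'$ threshold
for every spectrum in case B. That this can happen was noticed in
Ref.~\cite{dmp}. A different treatment of decoupling, in which the standard
model is not the theory below $M_Y$, finds a longer perturbative
range~\cite{bar}. My numbers rely on the usual treatment, Eq.~(\ref{run}).

The results have three limitations. First, the statement about the pole has a
margin of only about 10\% in case B, and it is not a non-perturbative exclusion
of the model. Second, $g_X$ is large and corrections of higher order in it have
not been computed. The limits on $M_{Z'}$ refer to the mass parameter in
(\ref{masses}), not to a narrow resonance. Those on $w$ and $M_Y$ are firmer,
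because $F\to1/w^2$ as $g_X$ grows. Third, the confidence level is inherited
from CMS through (i) and is approximate. CMS reports a small difference in shape
between data and QCD in some mass ranges, and the bounds would follow any change
in its limit. For $\Lambda=30$ TeV, for example, the same steps with $y_0=2.45$
give $M_Y>1.4$ TeV in place of (\ref{new1}).

\end{document}
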